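# Extent of the Three-Dimensional Skyrmion Phase in $SU(2)$ Gauged Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a three-dimensional Skyrmion is the ground state, unique up to symmetry, of a harmonically trapped $SU(2)$ symmetric condensate with Weyl spin-orbit coupling. For every coupling strength $\kappa$ we also determine, up to universal constant factors, the repulsion $g$ that destroys it: the boundary lies at $g\asymp\kappa^{-5}+\kappa^{-3}$. At large $\kappa$ the boundary is confined to $105\pi/16\le g\kappa^3\le75\pi/8$, and below it the cloud holds a number of unit Skyrmion shells proportional to $\kappa$. The winding numbers are exact integers and survive weak anisotropy and weak spin-dependent interactions.

*Introduction.—* Skyrmions are smooth textures labeled by $\pi_n(S^n)=\mathbb Z$. The two-dimensional (2D) kind occurs in equilibrium in chiral magnets [1]. The three-dimensional (3D) kind, proposed as a model of baryons [2], is harder to stabilize because gradient energy favors its collapse. Two-component Bose-Einstein condensates have the required order parameter space $S^3$, but the early proposals produced only metastable states [3,4].

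Kawakami, Mizushima, Nitta and Machida [5] found, by numerical minimization at one density-density coupling, that a 3D Rashba (Weyl) gauge field turns the Skyrmion into the ground state. Li, Zhou and Wu [6] described it as a set of concentric shells with Bessel-function profiles. At stronger spin-orbit coupling their numerics gave multicentered textures and helices. The single-particle spectrum was analyzed in Refs. [6,7], and a variational phase diagram was obtained in Ref. [8]. In 2D, the analogous half-quantum vortex is known from numerical and variational work to give way at a critical interaction [9], and the single-particle level ordering was recently proved [10]. To our knowledge, global minimality of the interacting 3D Skyrmion has not been proved, and no law for the extent of its phase has been established.

In this Letter we supply both. The minimization is over all order parameters, with no symmetry assumed. We first state the phase diagram, then prove that the Skyrmion is the ground state inside it, and finally construct states of lower energy outside it.

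*Phase diagram.—* We use the Gross-Pitaevskii functional of Ref. [5] with $\hbar=m=\omega=1$, gauge field $\boldsymbol A=\kappa\boldsymbol\sigma$ with $\kappa>0$, and interaction $c_0n^2$. Measuring energy in units of $\omega/2$, inverting space and dropping a constant gives

$$E[\Psi]=\langle\Psi,H\Psi\rangle+g\int|\Psi|^4,\qquad H=(D-\kappa)^2+r^2, \tag{1}$$

where $D=-i\boldsymbol\sigma\cdot\nabla$, $\|\Psi\|_2=1$ and $g=2c_0\ge0$. We have given the kinetic energy its usual factor $1/2$; omitting it, as printed in Ref. [5], only rescales $\kappa$ and $g$. A ground state is a global minimizer of (1). The Thomas-Fermi radius is $R_0=(15g/4\pi)^{1/5}$.

We say that $(\kappa,g)$ lies in the *Skyrmion phase* if the ground states are exactly

$$\Psi=\sqrt{n(r)}\,e^{iF(r)\boldsymbol\sigma\cdot\hat{\boldsymbol r}}\chi,\qquad \chi\in\mathbb C^2,\quad|\chi|=1, \tag{2}$$

for a single pair of profiles with $n>0$ everywhere, $F(0)=0$, and $F'(r)\to\kappa$ as $r\to\infty$. These states have total angular momentum $j=1/2$. With a suitable orientation, their winding number in the ball of radius $r$ is

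$$W_{\rm 3D}(r)=(F-\sin F\cos F)/\pi .$$

For each $N\ge1$ there is a first radius $r_N$ at which $F=N\pi$. The unit spinor $\Psi/|\Psi|$ is constant on that sphere, so inside it defines a map $S^3\to S^3$ of degree exactly $N$.

**Theorem.**

**(a)** There are constants $0<a<A$ with the following property. For every $\kappa>0$, put $g_*=\kappa^{-5}+\kappa^{-3}$. If $g\le ag_*$, then $(\kappa,g)$ lies in the Skyrmion phase. If $g\ge Ag_*$, no ground state has $j=1/2$.

**(b)** Fix $\gamma_-<105\pi/16\approx20.6$ and $\gamma_+>75\pi/8\approx29.5$, and let $\kappa$ be sufficiently large. If $g\kappa^3\le\gamma_-$, then $(\kappa,g)$ lies in the Skyrmion phase and $W_{\rm 3D}(1)=\kappa/\pi+O(1)$. If $g\kappa^3\ge\gamma_+$, no ground state has $j=1/2$.

**(c)** Fix $b<4/3$. For all sufficiently large $g$, every $\kappa$ with $\kappa R_0\le b$ lies in the Skyrmion phase.

*Radial helical modulation.—* Put $K=j+1/2$. Let $\Omega_\alpha$ be a real-orthonormal basis of the spinor harmonics with angular momentum $j$ and orbital momentum $K-1$. Every state in this sector has the form

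$$\Psi=r^{-1}\sum_\alpha(\operatorname{Re}u_\alpha+i\operatorname{Im}u_\alpha\,\boldsymbol\sigma\cdot\hat{\boldsymbol r})\Omega_\alpha .$$

Its spherically averaged density is $\sum_\alpha|u_\alpha(r)|^2/4\pi r^2$. For a radial potential $V$, the quadratic form of $(D-\kappa)^2+V$ is $\sum_\alpha Q_K[u_\alpha]$, where

$$\begin{aligned}Q_K[u]&=\int_0^\infty\Big(\big|u'-i\kappa u-K\bar u/r\big|^2+V|u|^2\Big)dr\\&=\int_0^\infty\Big(|v'|^2+\Big(V+\frac{K^2}{r^2}\Big)|v|^2-K\operatorname{Re}(pv^2)\Big)dr .\end{aligned} \tag{3}$$

Here $v=e^{-i\kappa r}u$ removes the helical modulation, and

$$p=-(e^{2i\kappa r}/r)',\qquad |p|=\sqrt{1+4\kappa^2r^2}/r^2 .$$

For $V=r^2$ we also use momentum space. The functions $\Phi^\pm=(j_{K-1}\pm ij_K\boldsymbol\sigma\cdot\hat{\boldsymbol r})\Omega$, built from spherical Bessel functions, satisfy $D\Phi^\pm=\pm\Phi^\pm$. For each $\Omega_\alpha$, the Hankel transform

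$$\Psi(\boldsymbol r)=\pi^{-1/2}\int_{\mathbb R}\varphi(k)\,|k|\,\Phi^{\operatorname{sgn}k}(|k|\boldsymbol r)\,dk \tag{4}$$

is unitary from real functions $\varphi$ to radial functions $u$. Since $r^2$ acts on an $l$-wave as $-\partial_k^2+l(l+1)/k^2$, the form $Q_K$ becomes

$$h_K[\varphi]=\int_{\mathbb R}\Big[\varphi'^2+(k-\kappa)^2\varphi^2+\frac{K^2\varphi(k)^2-K\varphi(k)\varphi(-k)}{k^2}\Big]dk, \tag{5}$$

with $\varphi(0)=0$.

After symmetrization in $k$, the last term is nonnegative and strictly increasing in $K$. Thus $h_K$ dominates an oscillator with levels $1,3,\dots$, and the lowest level $E_1$ of $H$ has $K=1$. The coupling between $\varphi(k)$ and $\varphi(-k)$ is negative, so by the Perron-Frobenius argument $h_1$ has a unique minimizer, positive for $k\neq0$. Hence the ground level of $H$ is a doublet for every $\kappa$, and $\Psi(0)\propto\int|k|\varphi\,dk\ne0$.

**Lemma 1.** Fix $K$ and let $\kappa\to\infty$. Suppose $\Psi$ is normalized, lies in sector $K$, and has $\langle H\rangle\to1$. Then

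$$\langle H\rangle\ge1+(K^2-o(1))\kappa^{-2}.$$

Along a subsequence, $\kappa^{-1}\Psi(\boldsymbol x/\kappa)\to(4/\pi)^{1/4}\Phi^+(\boldsymbol x)$ in $L^4$ for some unit $\Omega$. The energy bound is attained by the *Gaussian state*, $\varphi=\pi^{-1/4}e^{-(k-\kappa)^2/2}$ cut off smoothly to $k>\kappa/2$ and normalized.

*Proof.* Because the oscillator has a gap, $\varphi_\alpha(\kappa+t)$ converges along a subsequence in $L^2((1+t^2)dt)$ to $\pi^{-1/4}e^{-t^2/2}$ times a unit vector. Restrict the last term of (5) to $||k|-\kappa|\le L$, and let first $\kappa$ and then $L$ tend to infinity. This gives the energy bound, and direct substitution shows that the Gaussian state attains it.

After rescaling, the integrand of (4) has $L^4$ norm at most $C|\varphi(k)|(|k|/\kappa)^{1/4}$. Since $\int(1+|t|)^{1/2}(1+t^2)^{-1}dt<\infty$, the Minkowski and Cauchy-Schwarz inequalities allow passage to the limit. ∎

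To evaluate interaction energies, set $\nu_K=j_{K-1}^2+j_K^2$ and $\tau=j_1^2-j_0j_2$. Integration by parts verifies that $xf(x)=\int_0^1\hat f(s)\sin(2sx)\,ds$ for each $f=\nu_1,\nu_2,\tau$, with

$$\hat\nu_1=2(1-s^2),\qquad\hat\nu_2=2(1-s^2)(1-3s^2),\qquad\hat\tau=2(1-s)(1-2s).$$

Parseval's identity gives

$$[f,h]:=\frac{105}{\pi}\int_0^\infty x^2fh\,dx=\frac{105}4\int_0^1\hat f\hat h\,ds,$$

and therefore

$$[\nu_1,\nu_1]=56,\quad[\nu_1,\nu_2]=[\nu_2,\nu_2]=32,\quad[\nu_2,\tau]=20,\quad[\tau,\tau]=14. \tag{6}$$

The spherical average of $4\pi|\Phi^+|^2$ is $\nu_K$, and for $K=1$ no averaging is needed. Let $n^{(K)}$ denote the spherically averaged density of a state as in Lemma 1. Then

$$g\int n^{(K)}n^{(K')}=\frac{\lambda}{\kappa^2}\big([\nu_K,\nu_{K'}]+o(1)\big),\qquad\lambda:=\frac{g\kappa^3}{105\pi}. \tag{7}$$

*Stable Skyrmion textures.—* We use the convex relaxation familiar from rotating gases [11]. Minimize $\operatorname{Tr}H\Gamma+g\int n_\Gamma^2$ over one-particle density matrices $\Gamma$ of unit trace. The minimum $\mathcal E$ is attained because $H$ has compact resolvent. By convexity, averaging over rotations gives a minimizer whose density $n$ is radial.

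The first-order condition says that $\Gamma$ is supported in the ground space $\mathcal G$ of $H+2gn$, with eigenvalue $\mu=\mathcal E+g\int n^2$. Elliptic regularity makes $n$ smooth. Every normalized $\Psi$ then satisfies

$$E[\Psi]-\mathcal E=\langle\Psi,(H+2gn-\mu)\Psi\rangle+g\int(|\Psi|^2-n)^2 . \tag{8}$$

Two bounds on $\mu$ will be needed. For any normalized $\Psi$ and any real normalized $\eta$,

$$\mu\le2E[\Psi]-E_1,\qquad \mu\le\int(|\nabla\eta|^2+r^2\eta^2)+2g\|\eta\|_\infty^2 . \tag{9}$$

The first follows from $E_1+g\int n^2\le\mathcal E\le E[\Psi]$. The second follows by testing $H+2gn$ on $\eta e^{i\kappa z}\chi_\uparrow$, where $\chi_\uparrow=(1,0)^T$.

With $V=r^2+2gn$, the radial equation for $K=1$ is

$$v''=(V-\mu+r^{-2})v-\bar p\bar v . \tag{10}$$

Call a solution *decaying* if it has finite energy near infinity. A nonzero decaying solution has no zero at any $r_0>0$. Otherwise, setting it to zero for $r<r_0$ would give a state of energy $\mu$. That state would be a minimizer, so it would solve (10) while vanishing on an interval, which is impossible.

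**Lemma 2.** If $\mathcal G$ lies in the sector $K=1$ and no nonzero element of $\mathcal G$ vanishes at the origin, then $(\kappa,g)$ lies in the Skyrmion phase.

*Proof.* Evaluation at the origin is injective, so $\mathcal G$ is one doublet with one radial function $u$. This function has no zeros for $r>0$. The normalized elements of $\mathcal G$ therefore have the form (2), with $F=\arg u$ and the sign of $u$ chosen so that $F(0)=0$. They all have the same density, which must be $n$. By (8), they are exactly the ground states.

For large $r$, (10) gives $(|v|^2)''\ge4|v|^2$, and hence $|v(s)|^2\le|v(r)|^2e^{-2(s-r)}$ for $s\ge r$. It also gives

$$\big(|v|^2(F'-\kappa)\big)'=\operatorname{Im}(pv^2).$$

Integrating from $r$ to infinity yields $|F'(r)-\kappa|\le|p(r)|/2\to0$. ∎

The next lemma is nonperturbative in $g$.

**Lemma 3.** If $\kappa^2\mu\le16/9$, then $(\kappa,g)$ lies in the Skyrmion phase.

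*Proof.* We check the two hypotheses of Lemma 2. First, for $x>0$,

$$\frac{3-\sqrt{1+4x}}{x}=\frac{4(2-x)}{x(3+\sqrt{1+4x})}\ge\frac{2-x}{3},$$

because the middle denominator is increasing and equals 12 at $x=2$. For $K\ge2$, (3) thus gives

$$Q_K[u]-Q_1[u]\ge\frac{(K-1)\kappa^2}{3}\int(2-\kappa^2r^2)|u|^2dr .$$

A normalized $u$ with $Q_K[u]=\mu$ has $\int r^2|u|^2\le\mu<2/\kappa^2$. It would then have $Q_1[u]<\mu$, a contradiction. So $\mathcal G$ lies in $K=1$.

Second, suppose that a nonzero element of $\mathcal G$, with radial function $v$, vanishes at the origin. For $r^2>\mu$ the integrand in the first line of (3), with $V$ replaced by $V-\mu$, is positive. By the Lax-Milgram theorem, the decaying solutions of (10) form a real two-dimensional space. Complete $v$ to a basis $v,w$. No nonzero combination has a zero for $r>0$, so $d=\operatorname{Im}(\bar vw)$ has a fixed sign, which we take positive.

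For any decaying solution, integration by parts gives

$$-\operatorname{Re}(\bar vv')+\frac{\operatorname{Re}u^2}{r}=\int_r^\infty\Big(\big|u'-i\kappa u-\bar u/s\big|^2+(V-\mu)|u|^2\Big)ds .$$

Add these identities for the two solutions with $u(r)=1$ and $u(r)=i$. The left sides sum to $-d'/d$. Therefore $d$ decreases for $r\ge\sqrt\mu$, and it tends to zero at infinity.

Now write $v_1=\operatorname{Re}v$ and $w_1=\operatorname{Re}w$. The real part of (10) gives

$$(v_1'w_1-v_1w_1')'=-(\operatorname{Im}p)\,d=-4\kappa^2j_1(2\kappa r)\,d .$$

Near the origin, (10) acts on real and imaginary parts as $v''=[\operatorname{diag}(0,2/r^2)+O(1)]v$. Hence $w=O(r^{-1})$ and $w'=O(r^{-2})$. The assumption $\Psi(0)=0$ gives $v_1=O(r^3)$ and $v_1'=O(r^2)$. The boundary terms vanish at both ends, so in the variable $x=2\kappa r$,

$$\int_0^\infty j_1(x)\,d(x)\,dx=0. \tag{11}$$

Put $x_0=8/3\ge2\kappa\sqrt\mu$. On $(0,x_0]$ the integrand is positive. Since $j_0(x_0)>1/2\pi$, we have $j_0(x)\le j_0(x_0)$ for all $x\ge x_0$. Using $j_1=-j_0'$, the rest of the integral equals

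$$\int_{x_0}^\infty\big(j_0(x_0)-j_0(x)\big)\big(-d'(x)\big)dx\ge0 .$$

This contradicts (11). ∎

We can now prove the positive statements of the theorem.

(i) *Weak spin-orbit coupling.* In (9), take $\eta$ to be a smoothed indicator function of the ball of radius $R_0$. As $g\to\infty$ this gives $\mu\le(\frac35+\frac25+o(1))R_0^2$, uniformly in $\kappa$. Lemma 3 then proves part (c). Gaussians in (9) give $\mu\le C(1+g)^{2/5}$ for all $g$. So Lemma 3 also applies whenever $\kappa$ and $g\kappa^5$ are both small.

(ii) *Strong spin-orbit coupling.* Take a sequence with $\kappa\to\infty$ and $\lambda\to\lambda_0<1/16$. The Gaussian state with $K=1$ in (9), together with Lemma 1 and (7), gives

$$\kappa^2(\mu-1)\le1+112\lambda_0+o(1)<8 . \tag{12}$$

Every normalized element of $\mathcal G$ has $\langle H\rangle\le\mu$. Sectors $K\ge3$ are excluded because $h_K\ge h_3\ge1+(9-o(1))\kappa^{-2}$. Each remaining sector contributes at most one radial function, since the second level of $h_K$ is at least 3. Thus $n=(1-t)n^{(1)}+tn^{(2)}$ for some $t\in[0,1]$.

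If $K=2$ occurred in $\mathcal G$, then Lemma 1, (6) and (7) would give, whatever the value of $t$,

$$\kappa^2(\mu-1)\ge4+64\lambda_0-o(1).$$

This contradicts (12) because $\lambda_0<1/16$. Hence $\mathcal G$ is a single $K=1$ doublet.

For an element of this doublet, $\psi(\boldsymbol x)=\kappa^{-1}\Psi(\boldsymbol x/\kappa)$ solves

$$(D-1)^2\psi=(\mu\kappa^{-2}-\kappa^{-4}x^2-2g|\psi|^2)\psi .$$

Elliptic regularity upgrades the convergence in Lemma 1 to locally uniform convergence. The limit has no zeros, so Lemma 2 applies.

To count the shells, insert $x(j_0+ij_1)=-ie^{ix}+ij_0(x)$ in (4). Since $\varphi(\kappa+\cdot)$ converges in $L^1$, we obtain, uniformly in $r$,

$$u(r)=-i(4/\pi)^{1/4}e^{i\kappa r-r^2/2}+O(1/\kappa r)+o(1).$$

Combined with the convergence for bounded $\kappa r$, this gives $F(1)=\kappa+O(1)$. The first half of (b) follows.

(iii) *Intermediate coupling.* Let $\kappa$ range over a compact subset of $(0,\infty)$. By continuity, the gap above the ground doublet of $H$ is bounded below. As $g\to0$, (9) gives $\mu\to E_1$ uniformly. Since $H+2gn\ge H$, the space $\mathcal G$ is eventually a single $K=1$ doublet. It converges to the doublet of $H$ in energy norm, and hence locally uniformly. Lemma 2 therefore applies for small $g$.

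Cases (i)–(iii) together prove the first half of (a). Throughout the Skyrmion phase, (8) also gives

$$E[\Psi]-\mathcal E\ge\Delta\,\operatorname{dist}_{L^2}(\Psi,\mathcal G)^2,$$

where $\Delta>0$ is the gap of $H+2gn$. An evolution that conserves energy and norm and starts near the Skyrmion family therefore stays near it for all time.

*Symmetry-broken textures.—* A sequence violating the second half of (a) or (b) has a subsequence of one of two types:

- (I) $g\to0$, $\kappa\to\infty$ and $\liminf\lambda>5/56$, the last condition being $\liminf g\kappa^3>75\pi/8$;
- (II) $\liminf g>0$ and $\kappa(1+g)^{1/5}\to\infty$.

We assume that a ground state $\Psi$ has $j=1/2$ along such a subsequence and derive a contradiction.

*Type I.* For a real normalized Gaussian $\eta$, the state

$$e^{i\kappa z}\big(\eta,\,-i(\partial_x+i\partial_y)\eta/2\kappa\big)^T$$

has norm tending to 1 and energy tending to $\int(|\partial_z\eta|^2+r^2\eta^2)$. Narrowing $\eta$ in $x$ and $y$ brings this arbitrarily close to 1. So $E[\Psi]\to1$, and Lemma 1 with (7) gives

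$$\kappa^2(E[\Psi]-1)\ge1+56\lambda-o(1+\lambda). \tag{13}$$

As a competitor, superpose the Gaussian states with $K=1$ and $K=2$, with amplitudes $\sqrt{2/3}$ and $\sqrt{1/3}$ and with

$$\Omega^{(1)}=\frac{\chi_\uparrow}{\sqrt{4\pi}},\qquad\Omega^{(2)}=\frac{-i(3\cos\theta-\boldsymbol\sigma\cdot\hat{\boldsymbol r})\chi_\uparrow}{\sqrt{8\pi}}.$$

Its single-particle energy is $1+(2+o(1))\kappa^{-2}$. The corresponding superposition $\Phi$ of the functions $\Phi^+$ obeys

$$4\pi|\Phi|^2=\tfrac13\big\{2\nu_1+\nu_2+(\nu_2-4\tau)P_2(\cos\theta)\big\}.$$

The Legendre polynomial $P_2$ has mean zero and mean square $1/5$. By (6), the number 56 is therefore replaced by $\frac19(384+\frac{96}5)=\frac{224}5$. The competitor has

$$\kappa^2(E-1)=2+\tfrac{224}5\lambda+o(1+\lambda).$$

This lies below (13) when $\liminf\lambda>5/56$, a contradiction.

*Type II.* Let $\rho>0$ be the normalized minimizer of the scalar functional $\int(|\nabla\rho|^2+r^2\rho^2+g\rho^4)$. Denote its energy by $E_s$ and its chemical potential by $R^2$, and put $m(r)=R^3\rho(Rr)^2$. We use the following facts from Ref. [12]. The minimizer is unique, radial and nonincreasing. As $g\to\infty$, $R/R_0\to1$ and $m\to\frac{15}{8\pi}(1-r^2)_+$ in $L^2(\mathbb R^3)$. In particular, $\beta:=\kappa R\to\infty$ along our sequence.

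Consider the tilted helix $\Psi_t=\rho\,e^{i\kappa z}(\cos tx,\ i\sin tx)^T$. Direct substitution gives

$$E[\Psi_t]-E_s=t^2-2\kappa t+4\kappa^2\int\rho^2\sin^2tx\le t^2\big(1+\tfrac43\beta^2\big)-2\kappa t,$$

where we used $\int r^2\rho^2\le R^2$. Optimizing over $t$ shows that the ground state satisfies

$$R^2(E[\Psi]-E_s)\le-\frac{\beta^2}{1+4\beta^2/3}\to-\frac34 . \tag{14}$$

We show that for $j=1/2$ the left side has a nonnegative lower limit.

Pass to a subsequence along which $g$ converges or diverges, and set $r_\infty=\infty$ or $r_\infty=1$, respectively. On compact subsets of $[0,r_\infty)$, $m$ converges in $C^1$ to a positive function, and $|m'|\le Cr$. For finite $g$ this is elliptic regularity. For $g\to\infty$, put $\xi=(2gR^{-5}m)^{1/2}$ and $\xi_0=\sqrt{1-r^2}$. In the unit ball,

$$-R^{-4}\nabla^2(\xi-\xi_0)+\xi(\xi+\xi_0)(\xi-\xi_0)=R^{-4}\nabla^2\xi_0 .$$

Monotonicity and the maximum-principle bound $\xi\le1$ make the convergence $\xi\to\xi_0$ locally uniform. The maximum principle for the displayed equation then gives $\xi-\xi_0=O(R^{-4})$ locally. Hence $\nabla^2\xi$ is locally bounded, which proves the claim.

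Now measure lengths in units of $R$ and factor out the scalar ground state, as in Ref. [13]. Write the vector of radial components of $\Psi$ as $\sqrt m\,u$, so that $\int m|u|^2dr=1$, and let $n=|\Psi|^2$. The equation for $\rho$ and an integration by parts in (3) give

$$R^2(E[\Psi]-E_s)=S+\frac gR\int(n-m)^2d^3r, \tag{15}$$

$$S=\int_0^\infty\Big(m|X|^2+\frac{2m'}r|\operatorname{Im}u|^2\Big)dr,\qquad X=u'-i\beta u-\bar u/r .$$

Let $\zeta$ increase smoothly from 0 at $r_1>0$ to 1 at $r_2<r_\infty$. We have $m'\le0$ and $(|u|^2)'\le2|u||X|+2|u|^2/r$. Therefore

$$-\int\frac{2\zeta m'}r|\operatorname{Im}u|^2\le2\int m\Big(\frac{\zeta|u|^2}r\Big)'\le\int\zeta m|X|^2+B,$$

where $B=\int(2\zeta'/r+6\zeta/r^2)\,m|u|^2dr$. It follows that

$$S\ge\int(1-\zeta)\Big(m|X|^2+\frac{2m'}r|\operatorname{Im}u|^2\Big)dr-B . \tag{16}$$

For fixed $\zeta$, the negative terms in (16) are bounded. By (14) and (15), $X$ is then bounded in $L^2$ on compact subsets of $[0,r_\infty)$, and $(g/R)\int(n-m)^2$ is bounded. Since $g/R$ is bounded below, $\int_0^{r_2}|u|^4r^{-2}dr$ is bounded as well. By the Cauchy-Schwarz inequality, $\int_0^\delta|u|^2dr\le C\delta^{3/2}$, so nothing concentrates at the origin.

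The function $v=e^{-i\beta r}u$ obeys $v'=e^{-i\beta r}X+e^{-2i\beta r}\bar v/r$. It is thus bounded in $H^1_{\rm loc}(0,r_\infty)$, and a subsequence converges locally uniformly to some $v_\infty$. The Riemann-Lebesgue lemma gives the local weak limits

$$e^{-i\beta r}X\rightharpoonup v_\infty',\qquad 2|\operatorname{Im}u|^2\rightharpoonup|v_\infty|^2 .$$

Moreover $v_\infty'\in L^2(0,r_2)$ and $\int_0^{r_2}|v_\infty|^4r^{-2}dr<\infty$. These imply $v_\infty(0)=0$ and $|v_\infty|^2=o(r)$ at the origin. With $m$ now denoting its limit, the lower limit of the integral in (16) is at least

$$\int(1-\zeta)\Big(m|v_\infty'|^2+\frac{m'}r|v_\infty|^2\Big)=\int(1-\zeta)mr^2\Big|\Big(\frac{v_\infty}r\Big)'\Big|^2+\int\frac{\zeta'm|v_\infty|^2}r\ge0 .$$

It remains to make $B$ small. If $r_\infty=\infty$, take $r_1=L$, $r_2=2L$ and $\zeta'\le2/L$. Then $B\le10/L^2$. If $r_\infty=1$, then $g/R\to\infty$, so $n$ converges in $L^2$ to the Thomas-Fermi profile. The limiting mass beyond $r_1=1-2\delta$ is then $O(\delta^2)$. Taking $r_2=1-\delta$ and $\zeta'\le2/\delta$ gives $\limsup B=O(\delta)$.

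In both cases $\liminf S\ge0$, which contradicts (14) and (15). This completes the proof of the theorem. ∎

*Skyrmions in other systems.—* The integer winding does not require exact isotropy. Fix $N$ and a point of the Skyrmion phase with $g>0$. Allow unequal couplings $\kappa_\perp,\kappa_z$ and the spin-dependent interaction $c_1n^2S_z^2$ of Ref. [5]. As $(\kappa_\perp,\kappa_z,c_1)\to(\kappa,\kappa,0)$, perturbed ground states form a minimizing sequence for (1). By compactness and elliptic regularity, they approach the family (2) locally in $C^1$.

Thus, for small perturbations, every ground state is nonzero in $r\le r_N$, and its unit spinor is nearly constant on the boundary sphere. Contracting the boundary values to that constant gives a map of degree exactly $N$.

The limit on the repulsion can be removed by reshaping the trap, an idea used for metastable Skyrmions in Ref. [4]. Let $n_0(r)$ be the ground-state density at $g=0$, and replace $r^2$ by $r^2-2gn_0(r)$. The energy becomes

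$$\langle\Psi,H\Psi\rangle+g\int(|\Psi|^2-n_0)^2-g\int n_0^2 .$$

Its minimizers are exactly the Skyrmions of the noninteracting gas. By part (b), a harmonic trap with a central dimple therefore supports ground states with arbitrarily many shells inside the cloud, at any repulsion.

*Conclusions.—* We have proved that the 3D Skyrmion reported in Ref. [5] is the unique ground state, up to symmetry, in a region that extends to arbitrarily large $\kappa$ and to arbitrarily large $g$. The boundary of this region scales as $g\asymp\kappa^{-5}+\kappa^{-3}$, and at large $\kappa$ we have located it within a factor $10/7$. In a harmonic trap at any fixed $\kappa$, sufficiently strong repulsion destroys the concentric Skyrmion.

The constants $a$ and $A$ come from compactness arguments and have not been evaluated. In particular, the theorem does not decide the specific point $c_0=100$, $\kappa R_0=5.07$ simulated in Ref. [5]. In the regime of part (c), the radii $r_N$ may lie in the dilute tail of the cloud. Beyond the boundary we exclude $j=1/2$ states, but not multicentered textures with nonzero winding, whose structure remains open.
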